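\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\St}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\ver}{vert}
\DeclareMathOperator{\arcs}{arc}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\tip}{tip}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\begin{center}
{\Large Uplines, Downlines and Klazar Violators}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
David Callan gave a bijection from increasing ordered trees to perfect
matchings that turns Klazar violators into uplines (even numbers matched to a
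larger odd number). He counted the matchings with no uplines, and asked for a
generating function for the joint distribution of uplines, downlines and
vertical lines. We answer this question with a closed form that also records
cycles. It comes from a new, direct bijection that still turns violators into
uplines and lets the rest of the matching be read from the tree as well. We
extend Callan's explicit formulas from no uplines to any number of uplines, and
from the partition of $[2n]$ by parity to any partition into two classes.
Finally, we show that the upline polynomial has only real zeros when the
even-to-even matches are fixed in number or in support.
\end{abstract}

\section{Introduction}

David Callan \cite{callan} draws a perfect matching of $[2n]=\{1,\ldots,2n\}$,
said to have \emph{size} $n$, on two rows of dots, with $2i-1$ at the top of
column $i$ and $2i$ at the bottom. A match within a row is an \emph{arc}; the
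two rows have equally many arcs. A match $\{2i,2j-1\}$ is a \emph{line}, which
we write as $(i,j)$. It is an \emph{upline}, a \emph{vertical line} or a
\emph{downline} according as $i<j$, $i=j$ or $i>j$. In response to a problem
of Klazar \cite{klazar}, Callan constructed a bijection from increasing ordered
trees to perfect matchings that takes the pairs (Klazar violator, partner) to
the uplines \cite[Theorem 14]{callan}. He also proved \cite[Theorem 8]{callan}
that
\begin{equation}\label{old}
(2k-1)!!^{2}\St{j}{2k}(2k+1)^{n-j}
\end{equation}
counts the matchings of size $n$ with no uplines and with $k$ bottom arcs, the
last of which ends in column $j$. His paper closes by asking whether the
numbers of uplines, downlines and vertical lines have a nice joint generating
function.

They do. With $u,d,v$ marking the three statistics, the exponential generating
function is
\begin{equation}\label{answer}
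\left(\frac{(u-d)^{2}\,e^{2vx}}
{(ue^{dx}-de^{ux})^{2}-(e^{ux}-e^{dx})^{2}}\right)^{1/2}.
\end{equation}
We obtain \eqref{answer} from a stronger form of the bijection theorem, in
which downlines, vertical lines, arcs and cycles are accounted for along with
the uplines. We also remove the restriction in \eqref{old}: with exactly $r$
uplines instead of none, the count is
\begin{equation}\label{new}
(2k-1)!!^{2}\sum_{t=0}^{r}(-1)^{r-t}\binom{n+1}{r-t}\binom{2k+t}{t}
\St{j+t}{2k+t}_{t+1}(2k+t+1)^{n-j}.
\end{equation}
Here $\St{m}{p}_{c}$ is Broder's Stirling number \cite{broder}, equal to the
complete homogeneous symmetric polynomial $h_{m-p}(c,c+1,\ldots,p)$. For $c=1$
it is the Stirling partition number $\St{m}{p}$.

Since \cite{callan}, Ren \cite{ren} has studied further families equinumerous
with the no-upline matchings, and Ma and Yeh \cite{mayeh} and Sokal and Zeng
\cite{sz} have counted matches by the parity of one of their entries. The
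closest result we know is due to Ma, Kitaev, Yeh and Yeh
\cite[Section 2]{mkyy}. In our terms they find the joint distribution of
uplines plus top arcs, downlines plus bottom arcs, vertical lines and cycles.
These statistics determine the difference between the numbers of uplines and
downlines, but neither number separately. Their result is the special case
$a^{2}=ud$ of Theorem \ref{gf} below.

Section 2 locates the Klazar violators in a forest attached to the tree.
Section 3 encodes matchings by permutations with cuts, and Section 4 combines
the two into the bijection (Theorem \ref{bij}). Section 5 proves a refinement
of \eqref{answer} and derives a limit law. Section 6 proves \eqref{new}, by way
of a formula in which the whole support of the bottom arcs is prescribed
(Theorem \ref{support}), and treats arbitrary partitions into two classes.
Section 7 is about real zeros.

\section{Hosts and Guests}

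Let $\I_{n}$ be the set of increasing ordered trees on $\{0,1,\ldots,n\}$: the
root is $0$, the children of each vertex are ordered from left to right, and
every child exceeds its parent. We recall three notions from \cite{callan}. The
\emph{big cohort} of a non-root vertex $i$ is the longest run of siblings,
ending just to the left of $i$, that all exceed $i$. The vertex $i$ is a
\emph{Klazar violator} if its big cohort is nonempty and has a minimum smaller
than every child of $i$. Its \emph{partner} is then the larger of its left
neighbor and its rightmost child (the left neighbor, if $i$ is a leaf).

\medskip
\textbf{Definition}\quad A non-root vertex $w$ is \emph{lateral} if it has a
smaller sibling somewhere to its right, and the nearest such sibling is its
\emph{host}. Otherwise $w$ is \emph{direct}, and its host is its parent. The
\emph{guests} of $i$ are the vertices with host $i$. The guests of $0$ are
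called \emph{leaders}.
\medskip

In the tree of Figure 1, our running example, the hosts of $1,\ldots,9$ are
$0$, $0$, $2$, $3$, $2$, $3$, $4$, $5$, $8$, and the lateral vertices are
$5,7,9$. The violators are $4$ and $8$, with partners $7$ and $9$.

\begin{center}
\begin{tikzpicture}[scale=0.8,font=\footnotesize]
\draw (-2,1)--(0,0)--(0,1) (0,0)--(2,1)--(2,2)--(2,3);
\draw (-0.6,2)--(0,1)--(0.6,2) (1.2,3)--(2,2)--(2.8,3);
\foreach \x/\y/\lab/\pos in {0/0/0/below,-2/1/1/above,0/1/5/left,
2/1/2/right,-0.6/2/9/above,0.6/2/8/above,2/2/3/right,
1.2/3/7/above,2/3/4/above,2.8/3/6/above}
{\fill (\x,\y) circle (2.2pt); \node[\pos] at (\x,\y) {\lab};}
\node at (4.3,1.5) {$\stackrel{\Psi}{\longrightarrow}$};
\begin{scope}[shift={(4.8,0.7)}]
\foreach \i in {1,...,9}
{\fill (\i,0) circle (2.2pt); \fill (\i,1.5) circle (2.2pt);
\node at (\i,-0.85) {\i};}
\draw (1,0)--(1,1.5) (4,0)--(7,1.5) (7,0)--(2,1.5)
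(8,0)--(9,1.5) (9,0)--(3,1.5);
\draw (2,0) to[bend right=28] (5,0);
\draw (3,0) to[bend right=28] (6,0);
\draw (5,1.5) to[bend left=30] (8,1.5);
\draw (4,1.5) to[bend left=35] (6,1.5);
\end{scope}
\end{tikzpicture}

{\small An increasing ordered tree and its matching, with columns numbered}

Figure 1
\end{center}

Hosts are Callan's build-tree code \cite[Section 8]{callan}, read from the
finished tree. This is the content of the first part of the next result.

\begin{prop}\label{host}
{\rm (i)} Choose for each $w\in[n]$ a host in $\{0,\ldots,w-1\}$ and a type,
lateral or direct, with every guest of $0$ direct. Exactly one tree in $\I_{n}$
has these hosts and types.

{\rm (ii)} A non-root vertex is a Klazar violator iff it has guests and the
smallest of them is lateral. Its partner is then its largest guest.
\end{prop}

\noindent\textbf{Proof}\quad (i) The vertex $n$ is neither a parent nor a
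smaller sibling, so deleting it changes no other host or type. It can be put
back as the rightmost child of any $i\in\{0,\ldots,n-1\}$, which makes it a
direct guest of $i$, or as the left neighbor of any $i\in[n-1]$, which makes it
a lateral guest of $i$. Each possible position occurs once in this list, and
induction applies.

(ii) The lateral guests of $i$ are the right-to-left minima of its big cohort,
and the direct guests are the right-to-left minima of its list of children.
Among the right-to-left minima of a nonempty list, the smallest is the minimum
of the list and the largest is its last entry. Both assertions follow. \qed

\medskip
Joining every non-leader in $[n]$ to its host gives a forest rooted at the
leaders. We call the vertex sets of its components the \emph{blocks} of the
tree. To see them in the tree itself, break the list of children of $0$ after
each right-to-left minimum; a block is one piece together with all its
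descendants. A non-root vertex with no guests is a \emph{tip}. Thus a tip is a
leaf that does not have a larger left neighbor. We write $\tip(w)$ for the tip
reached from $w$ by moving to the smallest guest as long as possible. Note that
$\tip(w)\ge w$.

\section{Cut Permutations}

Let $\M_{n}$ be the set of perfect matchings of size $n$. Regard each match of
$M\in\M_{n}$ as an edge between the columns of its two dots. In the resulting
multigraph on $[n]$ all degrees are 2, and its components are the \emph{cycles}
of $M$. The cycles with one column are the vertical lines.

\medskip
\textbf{Definition}\quad The \emph{links} of a permutation $\theta$ of $[n]$
are the pairs $(i,\theta(i))$. A \emph{cut permutation} is a permutation in
which an even number of the links of each cycle are marked as \emph{cut}.
\medskip

We build a matching from a cut permutation as follows. Each uncut link $(i,j)$
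becomes the line $(i,j)$. A cycle with $2k>0$ cuts falls into directed paths,
some of which may be single columns. Number them $P_{1},\ldots,P_{2k}$ in their
order around the cycle, so that $P_{1}$ contains the smallest element. Each
path has two unmatched dots: its \emph{top end}, the top dot of its first
column, and its \emph{bottom end}, the bottom dot of its last column. For
$1\le m\le k$, join the bottom ends of $P_{2m-1}$ and $P_{2m}$, and join the
top ends of $P_{2m}$ and $P_{2m+1}$, where $P_{2k+1}=P_{1}$. If every link is
cut, this is the classical correspondence between permutations with all cycles
even and pairs of perfect matchings.

\begin{prop}\label{cut}
This construction is a bijection from cut permutations of $[n]$ to $\M_{n}$. It
preserves the partition of $[n]$ into cycles, the lines are the uncut links,
and a cycle with $2k$ cuts gets $k$ arcs in each row.
\end{prop}

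\noindent\textbf{Proof}\quad The listed properties are immediate, so we give
the inverse. Take a cycle of a matching, and direct each of its lines $(i,j)$
from $i$ to $j$. At most one line enters a column and at most one leaves it. If
the cycle has no arcs, its lines therefore form a directed cycle, which we take
with no cuts. Otherwise the lines divide its columns into directed paths, and
the arcs pair the bottom ends with each other and the top ends with each other.
Let $P_{1}$ be the path containing the smallest column. Follow its bottom arc
to a path $P_{2}$, then the top arc of $P_{2}$ to a path $P_{3}$, and so on
alternately. This goes once around the cycle and returns to $P_{1}$ by a top
arc, hence after an even number $2k$ of steps. Concatenate
$P_{1},\ldots,P_{2k}$ cyclically, each in its own direction, and cut the $2k$
new links. The two constructions undo each other. \qed

\section{A Direct Bijection from Trees to Matchings}

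Let $T\in\I_{n}$. If a non-root vertex $i$ has guests $g_{1}<\cdots<g_{m}$, its
\emph{tour} is the word
\[
W(i)=i\;W(g_{m})\cdots W(g_{2})\,W(g_{1}).
\]
This is a preorder listing. It begins with its smallest entry $i$ and ends with
$\tip(i)$. Let $\theta$ be the permutation whose cycles are the tours of the
leaders. In such a tour the host of any entry but the first is the nearest
smaller entry to its left. So $\theta$ determines the hosts, and the $n!$
choices of hosts correspond bijectively to the $n!$ permutations. (This is the
standard correspondence of \cite[Section 1.5]{stanley}.)

Now give each $w\in[n]$ a link $e(w)$:
\[
e(w)=\begin{cases}
(i,\ \text{largest guest of }i) & \text{if $w$ is the smallest guest of $i\ne0$,}\\
(\tip(w),\ w^{-}) & \text{if $w$ is any other guest of $i\neq0$,}\\
(\tip(w),\ w) & \text{if $w$ is a leader,}
\end{cases}
\]
where $w^{-}$ is the next smaller guest of $i$. The links
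$e(g_{1}),\ldots,e(g_{m})$ are exactly the adjacent pairs of $W(i)$ that do not
lie inside one of $W(g_{1}),\ldots,W(g_{m})$, and the link of a leader closes
its cycle. Hence $e$ maps each block bijectively onto the links of the
corresponding cycle of $\theta$.

For a non-leader $w$, cut $e(w)$ iff $w$ is direct. Cut the link of a leader
iff this is needed to make the number of cuts in its cycle even. Let $\Psi(T)$
be the matching given by this cut permutation.

\begin{theorem}\label{bij}
The map $\Psi$ is a bijection from $\I_{n}$ to $\M_{n}$, with the following
properties.
\begin{enumerate}
\item[{\rm (i)}] The uplines of $\Psi(T)$ are the pairs
$($Klazar violator, partner$)$ of $T$.
\item[{\rm (ii)}] The cycles of $\Psi(T)$, as subsets of $[n]$, are the blocks
of $T$. In particular, the vertical lines are the singleton blocks.
\item[{\rm (iii)}] A block with $c$ direct vertices carries $\lfloor c/2\rfloor$
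arcs in each row.
\item[{\rm (iv)}] The downlines are the pairs $(\tip(w),w^{-})$, where $w$ is
lateral and not the smallest guest of its host, together with the pairs
$(\tip(w),w)$, where $w$ is the leader of a non-singleton block with an odd
number of direct vertices.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof}\quad By Prop.~\ref{host}(i), a tree amounts to a choice
of hosts and a free choice of type for each non-leader. The hosts are
equivalent to $\theta$. The types are equivalent to a free choice, cut or
uncut, for all links but one in each cycle, and parity decides the remaining
link. So trees correspond bijectively to cut permutations, and Prop.~\ref{cut}
shows that $\Psi$ is a bijection satisfying (ii).

A block with $c$ direct vertices has $c-1$ direct non-leaders. Its cycle thus
has $2\lfloor c/2\rfloor$ cuts, and the leader's link is uncut iff $c$ is odd.
This gives (iii). In the definition of $e(w)$, links of the first kind ascend
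and links of the second kind descend. A link of the third kind descends unless
the block is a singleton. The uplines are therefore the links $(i,j)$ in which
$j$ is the largest guest of $i$ and the smallest guest of $i$ is lateral. By
Prop.~\ref{host}(ii) this is (i). Listing the uncut descending links gives
(iv). \qed

\medskip
For the tree in Figure 1, with bars showing the cuts, the cut permutation is
\[
(1)\,(2\,|\,5\,|\,8\;9\;3\,|\,6\,|\,4\;7).
\]
The paths are $P_{1}=4\,7\,2$, $P_{2}=5$, $P_{3}=8\,9\,3$, $P_{4}=6$, and the
matching is
\[
1\ 2\,/\,3\ 14\,/\,4\ 10\,/\,5\ 18\,/\,6\ 12\,/\,7\ 11\,/\,8\ 13\,/\,
9\ 15\,/\,16\ 17.
\]

\section{The Generating Function for Lines and Arcs}

Give a matching $M$ the weight
\[
\wt(M)=u^{\up M}d^{\down M}v^{\ver M}a^{\arcs M}q^{\cyc M},
\]
where the exponents count uplines, downlines, vertical lines, arcs (in both
rows) and cycles. We need the known generating function
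\begin{equation}\label{D}
D(u,d)=\frac{u-d}{ue^{dx}-de^{ux}}
=\sum_{n\ge0}\frac{x^{n}}{n!}\sum_{\theta}
u^{\#\{i:\,\theta(i)>i\}}\,d^{\#\{i:\,\theta(i)<i\}},
\end{equation}
in which $\theta$ runs over the derangements of $[n]$; see \cite{brenti}.

\begin{theorem}\label{gf}
We have
\begin{equation}\label{G}
\sum_{n\ge0}\frac{x^{n}}{n!}\sum_{M\in\M_{n}}\wt(M)=
\left(\frac{(u-d)^{2}\,e^{2vx}}
{(ue^{dx}-de^{ux})^{2}-a^{2}(e^{ux}-e^{dx})^{2}}\right)^{q/2}.
\end{equation}
More generally, if $\tau(T)$ is the number of tips of $T$, then
\begin{equation}\label{Gz}
\sum_{n\ge0}\frac{x^{n}}{n!}\sum_{T\in\I_{n}}\wt(\Psi(T))\,z^{\tau(T)}
=e^{qvzx}\Big(D\big(u+a,(d+a)z\big)\,D\big(u-a,(d-a)z\big)\Big)^{q/2}.
\end{equation}
\end{theorem}

Some consequences come first. Taking $a=q=1$ gives \eqref{answer}, whose
coefficients begin as follows.
\[
\begin{array}{c|l}
n & \sum_{M\in\M_{n}}u^{\up M}d^{\down M}v^{\ver M}\\[1mm]\hline
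1 & v\\
2 & v^{2}+ud+1\\
3 & v^{3}+3v(ud+1)+(u+d)(ud+3)\\
4 & v^{4}+6v^{2}(ud+1)+4v(u+d)(ud+3)\\
  & \qquad{}+u^{3}d+7u^{2}d^{2}+ud^{3}+7u^{2}+28ud+7d^{2}+9
\end{array}
\]
Taking $a=d=v=q=1$ in \eqref{Gz} recovers Callan's generating function for
violators and tips \cite[Theorem 3]{callan}. Taking $a^{2}=ud$ in \eqref{G}
gives $\big((u-d)e^{2vx}/(ue^{2dx}-de^{2ux})\big)^{q/2}$, the generating
function of \cite{mkyy}, whose ``trace'' statistic is the number of cycles.

\begin{cor}
Let $M$ be uniformly random in $\M_{n}$. As $n\to\infty$, the pair
$(\up M-n/4,\ \down M-n/4)/\sqrt{n}$ and the number $\ver M$ converge jointly
in distribution to independent limits. The first is centered normal with
covariance matrix
$\frac{1}{48}\left(\begin{smallmatrix}7&-1\\-1&7\end{smallmatrix}\right)$, and
the second is Poisson with mean $1/2$.
\end{cor}

\noindent\textbf{Proof}\quad Use \eqref{Gz} with $a=q=z=1$. The function
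$1/D(u,d)$ is entire in $(x,u,d)$ and equals $e^{ux}(1-ux)$ when $d=u$. So for
$(u,d)$ in a complex neighborhood of $(1,1)$, the generating function is
$H(x)(1-x/\rho)^{-1/2}$, where
\[
\rho=\frac{1}{u-d}\log\frac{u+1}{d+1}
\]
is close to $1/2$ and $H$ is analytic in $|x|\le1$ and in the parameters. At
$u=d=1$ we have $H(x)=e^{(v-1)x}$. By singularity analysis
\cite[Chapter VI]{fs}, the probability generating function is
$(H(\rho)+O(1/n))(2\rho)^{-n}$, uniformly for such $u,d$ and for $|v|\le1$.
With $u=e^{\alpha}$ and $d=e^{\beta}$,
\[
-\log(2\rho)=\frac{\alpha+\beta}{4}
+\frac{7\alpha^{2}-2\alpha\beta+7\beta^{2}}{96}+O(|\alpha|^{3}+|\beta|^{3}).
\]
Let $\alpha,\beta$ be fixed imaginary multiples of $n^{-1/2}$, let $|v|=1$, and
apply the continuity theorem for characteristic functions. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{gf}}\quad We sum over cut permutations.
By Section 4, $i$ is a tip iff $\theta(i)\le i$, and by Prop.~\ref{cut} there
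are as many arcs as cuts. So an ascending link has weight $u$ if uncut and $a$
if cut, and a descending link has weight $dz$ if uncut and $az$ if cut. A fixed
point is never cut and contributes $qvz$. A longer cycle with $i$ ascending and
$j$ descending links, summed over its even sets of cuts, contributes
\[
\frac q2\Big((u+a)^{i}\big((d+a)z\big)^{j}+(u-a)^{i}\big((d-a)z\big)^{j}\Big).
\]
These weights depend only on the relative order of the entries of the cycle, so
the exponential formula applies. By \eqref{D}, the cycles of length at least 2,
weighted by $u^{i}d^{j}$, have generating function $\log D(u,d)$. Hence the
logarithm of the left side of \eqref{Gz} is
\[
qvzx+\frac q2\log D\big(u+a,(d+a)z\big)+\frac q2\log D\big(u-a,(d-a)z\big),
\]
as claimed. For \eqref{G}, set $z=1$ and use
\[
D(u\pm a,d\pm a)=\frac{(u-d)\,e^{\mp ax}}
{(ue^{dx}-de^{ux})\mp a(e^{ux}-e^{dx})}. \tag*{\qedsymbol}
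\]

\section{Explicit Formulas for Any Number of Uplines}

The \emph{arc support} of a matching is the set of columns whose bottom dot
lies on an arc. Write $(Q)_{m}=Q(Q+1)\cdots(Q+m-1)$ and
\[
c_{k}(q)=(2k-1)!!\;q(q+2)\cdots(q+2k-2),\qquad c_{0}(q)=1,
\]
so that $c_{k}(1)=(2k-1)!!^{2}$, where $(-1)!!=1$. The infinite sums below are
formal power series in $y$.

\begin{theorem}\label{support}
Let $S\subseteq[n]$ have $2k$ elements, let $s_{i}$ be the number of elements
of $S$ less than $i$, and put $Q=q+2k$. The sum of
$y^{\up M}v^{\ver M}q^{\cyc M}$ over the matchings $M\in\M_{n}$ with arc
support $S$ is
\begin{equation}\label{S}
c_{k}(q)\,(1-y)^{Q}\sum_{t\ge0}\frac{(Q)_{t}}{t!}\,y^{t}
\prod_{i\in[n]\setminus S}\big((1-y)(t+q+s_{i})+q(v-1)\big).
\end{equation}
\end{theorem}

Nothing is lost by omitting the downlines, since there are
$n-2k-\up M-\ver M$ of them. We extract the explicit counts before giving the
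proof.

\begin{cor}
For $2\le 2k\le j\le n$, formula \eqref{new} counts the matchings of size $n$
with $r$ uplines and $k$ bottom arcs, the last of which ends in column $j$. For
$0\le 2k\le n$, the number with $r$ uplines and $k$ bottom arcs is
\[
b(n,k,r)=(2k-1)!!^{2}\sum_{t=0}^{r}(-1)^{r-t}\binom{n+1}{r-t}\binom{2k+t}{t}
\St{n+t+1}{2k+t+1}_{t+1}.
\]
Of the latter, the number with exactly $\ell$ vertical lines is
\[
\sum_{m=\ell}^{n-2k}(-1)^{m-\ell}\binom{m}{\ell}\binom{n}{m}\,b(n-m,k,r).
\]
\end{cor}

\noindent\textbf{Proof}\quad At $q=v=1$, formula \eqref{S} reads
\[
(2k-1)!!^{2}(1-y)^{n+1}\sum_{t\ge0}\binom{2k+t}{t}y^{t}
\prod_{i\notin S}(t+1+s_{i}).
\]
As $S$ varies, $(s_{i})_{i\notin S}$ runs once through the weakly increasing
sequences of length $n-2k$ in $\{0,\ldots,2k\}$. So the products sum to
$h_{n-2k}(t+1,\ldots,t+2k+1)$. The condition $\max S=j$ says that exactly $n-j$
terms of the sequence equal $2k$, and the products with this property sum to
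$h_{j-2k}(t+1,\ldots,t+2k)\,(t+2k+1)^{n-j}$. Taking the coefficient of $y^{r}$
gives the first two assertions. The third is inclusion-exclusion, because
deleting the columns of vertical lines affects neither uplines nor arcs. \qed

\medskip
For instance, $b(4,1,r)=25,\,40,\,7$ for $r=0,1,2$, in agreement with the table
in Section 5. At $r=0$ the first two assertions are Theorem 8 and Proposition 6
of \cite{callan}.

The following lemma is a form of the factorization theorem of Goldman, Joichi
and White \cite{gjw}. The parameter $Q$ enters as in Haglund's work on
cycle-counting rook polynomials \cite{haglund}.

\begin{lemma}\label{rook}
Let $R$ and $Y$ be disjoint finite sets of integers, with $|R|=N$. Let $r_{m}$
be the number of sets of $m$ disjoint pairs $i<j$ with $i\in R$ and $j\in Y$,
and put $e_{i}=\#\{j\in Y:j>i\}-\#\{j\in R:j>i\}$. Then
\[
\sum_{m}r_{m}(y-1)^{m}(Q)_{N-m}
=(1-y)^{N+Q}\sum_{t\ge0}\frac{(Q)_{t}}{t!}\,y^{t}\prod_{i\in R}(t+Q-e_{i}).
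\]
\end{lemma}

\noindent\textbf{Proof}\quad Enlarge $Y$ by $\xi\ge N$ new elements that exceed
all the old ones, and count the injections from $R$ to the enlarged set that
increase every element. Sort them by the number $m$ of values in the original
$Y$, or else choose the values one by one from the largest element of $R$
downward. This gives
\[
\sum_{m}r_{m}\,\xi(\xi-1)\cdots(\xi-N+m+1)=\prod_{i\in R}(\xi+e_{i}),
\]
which is then an identity of polynomials in $\xi$. At $\xi=-t-Q$ it becomes
\[
\sum_{m}(-1)^{m}r_{m}(t+Q)_{N-m}=\prod_{i\in R}(t+Q-e_{i}).
\]
Multiply by $(Q)_{t}y^{t}/t!$ and sum over $t$. Since
$(Q)_{t}(t+Q)_{p}=(Q)_{p}(Q+p)_{t}$, the binomial series gives
$\sum_{t}(Q)_{t}(t+Q)_{p}\,y^{t}/t!=(Q)_{p}(1-y)^{-Q-p}$, and the lemma
follows. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{support}}\quad First let $v=1$. Put
$N=n-2k$ and $R=\{2i:i\in[n]\setminus S\}$, and let $Y$ be the set of odd
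numbers in $[2n]$. Expand $y^{\up M}$ as the sum of $(y-1)^{|U|}$ over the sets
$U$ of uplines of $M$. There are $r_{m}$ possible sets $U$ of size $m$. Fix
one, and let us sum $q^{\cyc M}$ over the matchings $M\supseteq U$ with arc
support $S$.

Uplines alone form no cycle, so $U$ divides the columns into $n-m$ paths, each
with a top end and a bottom end. The $N-m$ bottom ends in columns outside $S$
must be joined to top ends, and we do this one at a time. When $L$ paths
remain, one choice closes a cycle and $L-1$ choices merge two paths. Either way
$L-1$ paths are left, and the step contributes $q+L-1$. As $L$ goes from $n-m$
down to $2k+1$ we collect the factor $(Q)_{N-m}$.

Next pair the $2k$ bottom dots over $S$, in $(2k-1)!!$ ways. This leaves $k$
paths with both ends in the top row. When $L$ such paths remain, a given end is
joined either to the other end of its own path or to one of $2L-2$ other ends,
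which contributes $q+2L-2$. The total for $U$ is therefore
$c_{k}(q)(Q)_{N-m}$. For $2i\in R$ we have $e_{2i}=2k-s_{i}$, so
$Q-e_{2i}=q+s_{i}$, and Lemma \ref{rook} gives \eqref{S} at $v=1$.

For general $v$, expand $v^{\ver M}$ as the sum of $(v-1)^{|V|}$ over the sets
$V$ of columns that carry vertical lines. Such a set lies in $[n]\setminus S$.
Deleting its columns removes $|V|$ cycles and leaves the other $s_{i}$
unchanged. By the case $v=1$, the contribution of $V$ is \eqref{S} with the
product replaced by
\[
\big(q(v-1)\big)^{|V|}\prod_{i\notin S\cup V}(1-y)(t+q+s_{i}).
\]
Summing over $V$ gives \eqref{S}. \qed

\medskip
If cycles are ignored, parity plays no role in this argument. Let $[2n]$ be the
disjoint union of any two sets $X$ and $Y$. Call a match \emph{rising} if its
smaller entry is in $X$ and its larger entry is in $Y$, and \emph{short} if it
is $\{i-1,i\}$ with $i-1\in Y$ and $i\in X$. When $X$ is the set of even
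numbers, these are the uplines and the vertical lines.

\begin{theorem}
Let $S\subseteq X$ have $2k$ elements, put $R=X\setminus S$, and suppose that
$|Y|-|R|=2\ell\ge0$. For $i\in R$ let
$\eta_{i}=\#\{j\in Y:j<i\}-\#\{j\in R:j<i\}$, and let $\varepsilon_{i}$ be $1$
if $i-1\in Y$ and $0$ otherwise. Consider the matchings in which $S$ is the set
of elements of $X$ matched within $X$. With $y$ marking rising matches and $v$
marking short matches, they are enumerated by
\[
(2k-1)!!\,(2\ell-1)!!\,(1-y)^{2\ell+1}\sum_{t\ge0}\binom{2\ell+t}{t}y^{t}
\prod_{i\in R}\big((1-y)(t+\eta_{i})+\varepsilon_{i}(v-1)\big).
\]
\end{theorem}

\noindent\textbf{Proof}\quad Put $N=|R|$ and $Q=2\ell+1$. To complete a set of
$m$ disjoint rising matches that start in $R$, we match the other $N-m$
elements of $R$ into the other $2\ell+N-m$ elements of $Y$, and then pair up
$S$ and what is left of $Y$. This can be done in
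$(Q)_{N-m}(2k-1)!!\,(2\ell-1)!!$ ways. Since $Q-e_{i}=\eta_{i}$, Lemma
\ref{rook} settles the case $v=1$. The possible short matches are disjoint, and
deleting the two entries of one leaves every other $\eta_{i}$ unchanged. So the
expansion in powers of $v-1$ goes through as in the previous proof. \qed

\section{Real Zeros}

\begin{theorem}\label{real}
Let $q>0$ and $0\le v\le1$. Sum $y^{\up M}v^{\ver M}q^{\cyc M}$ over the
matchings of size $n$ with {\rm (i)} a given arc support, or {\rm (ii)} a given
number of arcs. In both cases the resulting polynomial in $y$ has only real
zeros or vanishes identically.
\end{theorem}

With no arcs these are excedance polynomials of permutations, and for $q=1$
that case follows from Br\"and\'en and Solus \cite[Corollary 3.7]{bs}. For
$q=v=1$, part (i) follows from the theorem of Haglund, Ono and Wagner
\cite{how} on Ferrers boards. Our proof is self-contained. It is the familiar
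method of interlacing, phrased in terms of ratios.

\medskip
\noindent\textbf{Proof}\quad By Hurwitz's theorem we may assume $v>0$. For $y$
in the open upper half-plane, let $K=\{\alpha+\beta y:\alpha,\beta\ge0\}$. We
use three facts.
\begin{enumerate}
\item[(a)] A sum of elements of $K$ is in $K$, and is nonzero if some term is.
\item[(b)] If $0\ne\zeta\in K$, then $y/\zeta\in K$.
\item[(c)] Let $f$ be a polynomial of degree at most $N$, with nonnegative
coefficients and no zeros in the upper half-plane. Then
$y\big((1-y)f'+Nf\big)/f\in K$.
\end{enumerate}
The first two hold because $K$ is the sector $0\le\arg\zeta\le\arg y$, of angle
less than $\pi$. In (c) the zeros of $f$ are $-\lambda_{1},\ldots,-\lambda_{m}$
with all $\lambda_{j}\ge0$. The expression equals
$(N-m)y+\sum_{j}(1+\lambda_{j})\,y/(y+\lambda_{j})$, which is in $K$ by (a) and
(b).

(i) Fix $k$, put $Q=q+2k$, and set
\[
\omega_{t}=(1-y)^{Q}\frac{(Q)_{t}}{t!}y^{t},\qquad
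\varphi_{s}=(1-y)(t+q+s)+q(v-1).
\]
For a multiset $\sigma$ of $N$ elements of $\{0,\ldots,2k\}$, let
$F_{\sigma}=\sum_{t}\omega_{t}\prod_{s\in\sigma}\varphi_{s}$. By Theorem
\ref{support} it suffices to treat the $F_{\sigma}$. Differentiating in $y$, we
find
\begin{align*}
y(1-y)\,\omega_{t}'&=\big(\varphi_{s}-qv-s-(2k-s)y\big)\,\omega_{t},\\
y(1-y)\,\varphi_{s}'&=-y\,\varphi_{s}-q(1-v)y,
\end{align*}
for every $s$. The product rule then gives
\begin{equation}\label{recS}
F_{\sigma+s}=y\big((1-y)F_{\sigma}'+NF_{\sigma}\big)
+\big(qv+s+(2k-s)y\big)F_{\sigma}
+q(1-v)\,y\sum_{s'\in\sigma}F_{\sigma-s'},
\end{equation}
where $\sigma\pm s$ means $\sigma$ with one copy of $s$ added or removed, and
the sum respects multiplicity. Since $F_{\emptyset}=1$, it follows that
$F_{\sigma}$ is a polynomial of degree at most $N$ with nonnegative
coefficients.

We claim that throughout the upper half-plane $F_{\sigma}\ne0$, and
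$yF_{\sigma-s}/F_{\sigma}\in K$ for all $s\in\sigma$. This is true for $N=0$.
If it is true for $\sigma$, divide \eqref{recS} by $F_{\sigma}$. By (c) and the
hypothesis, every term on the right is in $K$, and the middle term is nonzero.
So $F_{\sigma+s}\ne0$ by (a), and $yF_{\sigma}/F_{\sigma+s}\in K$ by (b). Any
element of a multiset of size $N+1$ can play the part of $s$, so the claim
follows by induction. A real polynomial with no zeros in the upper half-plane
has only real zeros.

(ii) Put $D=D(u,d)$ and $A=(e^{ux}-e^{dx})/(ue^{dx}-de^{ux})=x+\cdots$. The
right side of \eqref{G} is $(e^{vx}D)^{q}(1-a^{2}A^{2})^{-q/2}$. Hence the
matchings of size $n$ with $2k$ arcs have total weight
$a^{2k}f_{n,2k}\,(q/2)_{k}/k!$, where
\[
\sum_{n\ge0}f_{n,p}\frac{x^{n}}{n!}=(e^{vx}D)^{q}A^{p}.
\]
Note that $f_{n,n}=n!$, and take $f_{n,p}=0$ unless $0\le p\le n$. With
$\delta=\partial_{u}+\partial_{d}$, direct differentiation gives
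\[
\partial_{x}D=udAD,\quad \partial_{x}A=(1+uA)(1+dA),\quad
\delta D=(A-x)D,\quad \delta A=A^{2}.
\]
The first two identities yield
\begin{equation}\label{rec1}
f_{n+1,p}=p\,f_{n,p-1}+\big(qv+p(u+d)\big)f_{n,p}+(p+q)\,ud\,f_{n,p+1}.
\end{equation}
Thus $f_{n,p}$ is a homogeneous polynomial of degree $n-p$ in $u,d,v$ with
nonnegative coefficients. The last two identities yield
$(p+q)f_{n,p+1}=\delta f_{n,p}+qn\,f_{n-1,p}$. Now set $(u,d)=(y,1)$, and
eliminate $\partial_{d}f_{n,p}$ by Euler's relation for homogeneous
polynomials, using $\partial_{v}f_{n,p}=qn\,f_{n-1,p}$. The result is
\begin{equation}\label{rec2}
(p+q)f_{n,p+1}=(1-y)f_{n,p}'+(n-p)f_{n,p}+qn(1-v)f_{n-1,p}.
\end{equation}

We claim that throughout the upper half-plane $f_{n,p}\ne0$ and
$yf_{n-1,p}/f_{n,p}\in K$ for $0\le p\le n$. This is trivial when $p=n$, and so
when $n=0$. Assume it for $n$. By \eqref{rec2} and (c),
$yf_{n,p+1}/f_{n,p}\in K$ for $0\le p\le n$. Applying (b) to this with $p-1$ in
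place of $p$ shows that $f_{n,p-1}/f_{n,p}\in K$ for $1\le p\le n$. So by
\eqref{rec1} and (a), $f_{n+1,p}/f_{n,p}$ is a nonzero element of $K$ for
$0\le p\le n$. One more use of (b) proves the claim for $n+1$. \qed

\begin{cor}
Among the matchings of size $n$ with given numbers of arcs and of vertical
lines, the distribution of uplines is symmetric, log-concave and unimodal.
\end{cor}

\noindent\textbf{Proof}\quad Deleting the vertical lines reduces to the case
$v=0$, $q=1$ of Theorem \ref{real}(ii), and Newton's inequalities give
log-concavity and unimodality. Symmetry holds because \eqref{G} is symmetric in
$u$ and $d$, while $\up M+\down M$ is fixed. \qed

\medskip
\textbf{Remark}\quad Fixing the downlines instead of the arcs does not give
real zeros. By the table in Section 5, the matchings of size 4 with no
downlines and no vertical lines have upline polynomial $7y^{2}+9$.

\medskip
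Theorem \ref{gf} sorts the matches by the residues of both entries modulo 2. We
do not know a comparable formula for any larger modulus. Is there one for dot
diagrams with three rows?

\end{document}
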